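\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ts}{\otimes}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\hgt}{\operatorname{ht}}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title[Weight modules over q-Boson algebras]{q-Boson algebras, parabolic induction and simple weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all simple weight modules with finite dimensional weight spaces over the q-Boson algebra of a semi-simple Lie algebra. They are simple quotients of modules parabolically induced from explicit cuspidal modules, which exist only for products of types $A_1$ and $A_2$. We also prove that parabolic induction is an equivalence of categories if and only if the Levi factor is standard. The structure theorem for $\OO(B_q)$ is the case of the standard Borel subalgebra.
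\end{abstract}

\maketitle

\section{Introduction}

In \cite{Kas91}, M.~Kashiwara attached to a semi-simple Lie algebra $\g$ an algebra $W_q(\g)$ of operators on $U_q^-(\g)$, generated by left multiplications $f_i$ and twisted derivations $e_i$. It is called the quantized Weyl algebra, and its extension $B_q(\g)$ by a torus $U_q^0$ is the q-Boson algebra. Kashiwara announced that the modules on which the positive part acts locally nilpotently are semi-simple, and T.~Nakashima \cite{Nak04} gave a proof for weight modules over $B_q(\g)$. A.~Masuoka \cite{Mas09} extended this result to Nichols algebras. X.~Fang \cite[Theorem 2]{Fan10} used braided Hopf modules to show that $B_q(\g)$-modules with this nilpotency property form a category equivalent to that of $U_q^0$-modules. All these theorems concern direct sums of copies of the single $W_q(\g)$-module $U_q^-(\g)$.

In this article, we first weaken the nilpotency condition and then remove it. Let $\p$ be any parabolic subalgebra containing the Cartan subalgebra $\h$, with Levi factor $\lv\supset\h$. We ask only the root vectors attached to the nilradical of $\p$ to act locally nilpotently. Theorem \ref{equiv} says that taking maximal vectors is an equivalence from this category to the category of all $B_q(\lv)$-modules \emph{if and only if} the simple roots of $\lv$ are simple roots of $\g$. Fang's theorem is the case where $\p$ is the standard Borel subalgebra.

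The main result, Theorem \ref{main}, has no nilpotency condition. It lists all simple weight $B_q(\g)$-modules with finite dimensional weight spaces, and all isomorphisms between them. Each of them comes from a unique parabolic subalgebra $\p$ and a unique cuspidal module over $B_q(\lv)$. Cuspidal modules exist exactly when all simple factors of $\lv$ have type $A_1$ or $A_2$, and we give them by explicit formulas.

The Hopf module argument needs a coaction dual to the action of the $e_i$, and this coaction is lost as soon as one $e_i$ is not locally nilpotent. Our substitute is a splitting property. After inverting $e_if_i-f_ie_i$, the algebra $W_q(\g)$ becomes a twisted tensor product of a rank one algebra and of the double of a smaller quantum Schubert cell. This can be repeated along any reduced expression, and it gives the equivalences. Applied to a cuspidal module, it shows that in each simple factor some simple root occurs in at most two positive roots. This is why $A_1$ and $A_2$ appear.

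The model for Theorem \ref{main} is the classification of S.~Fernando \cite{Fer90} and O.~Mathieu \cite{Mat00} for $U(\g)$, where cuspidal modules occur in types $A$ and $C$. For $U_q(\g)$, see D.~H.~Pedersen \cite{Ped15a}. Our reduction to cuspidal modules follows the idea of \cite{Fer90} and \cite{DMP00}. The formula behind the splitting is modelled on the deleting derivations of G.~Cauchon \cite{Cau03}, and a related factorization of the module $U_q^-(\g)$ appears in \cite{KOY13} and \cite{Sai14}.

The article is organized as follows. Section \ref{part1} recalls PBW bases and introduces the doubles of Schubert cells. Section \ref{part2} proves the splitting property and works out an example in $\mathfrak{sl}_3$. Section \ref{part3} contains the two theorems and their proofs.

Finally, we mention two overlaps with earlier work. M.~Hoshino \cite{Hos25} characterizes the semi-simplicity of categories $\OO$ for deformed quantum enveloping algebras. This is close to the case $\lv=\h$ of Theorem \ref{equiv} for weight modules, and we claim no novelty for that case. Weight modules in rank one are also well known. They are covered by \cite{FRS18}, which in higher rank treats a different family of quantized Weyl algebras.

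\section{Quantum Schubert cells and their doubles}\label{part1}

We work over $\C$, and $q\in\C^*$ is not a root of unity.

\subsection{Definitions and notations}
Let $\Phi\supset\Phi^+\supset\{\alpha_i\}_{i\in I}$ be the roots, positive roots and simple roots of a finite dimensional semi-simple Lie algebra $\g$. Let $Q$ and $\mathcal P$ be the root and weight lattices, $Q_+=\sum\Z_{\geq0}\alpha_i$, and $\hgt$ the height. Fix an invariant inner product with $(\alpha,\alpha)\in2\Z$ for all $\alpha\in\Phi$. Put
$$p_i=q^{-(\alpha_i,\alpha_i)},\qquad (n)_i=1+p_i+\cdots+p_i^{n-1},\qquad (n)_i!=(1)_i\cdots(n)_i.$$
For $w$ in the Weyl group, let $\Phi(w)=\Phi^+\cap w(-\Phi^+)$. A subset $J\subset I$ defines a root system $\Phi_J$, a lattice $Q_J$ and a longest element $w_J$. We write $w_0=w_I$.

The algebra $W=W_q(\g)$ is generated by $e_i,f_i$ ($i\in I$). The relations are the quantum Serre relations among the $e_i$, those among the $f_i$, and
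$$e_if_j=q^{-(\alpha_i,\alpha_j)}f_je_i+\delta_{ij}.$$
It is $Q$-graded, $e_i$ and $f_i$ having weights $\alpha_i$ and $-\alpha_i$. It has an anti-involution $*$ with $f_i^*=e_i$. The q-Boson algebra is $B=B_q(\g)=W\rtimes U_q^0$. Here $U_q^0$ is the group algebra of $\mathcal P$, with basis $t_\lambda$, and $t_\lambda ht_\lambda^{-1}=q^{(\lambda,\gamma)}h$ for $h\in W_\gamma$.

Let $F\cong U_q^-(\g)$ be the subalgebra generated by the $f_i$. If $x\in F$ has weight $-\gamma$, we call $|x|=\gamma\in Q_+$ its degree. The generators with indices in $J$ give subalgebras $F_J$ and $W_J$, and $W_i=W_{\{i\}}$. In \cite{Fan10}, our $e_i$ and $F$ are written $e_i'$ and $B_q^{--}$.

\subsection{The bilinear form}
We recall standard facts from \cite[Section 3]{Kas91}, \cite[Chapter 1]{Lus93} and \cite[Chapters 6 and 8]{Jan96}. Give $F\ts F$ the product $(a\ts b)(c\ts d)=q^{-(|b|,|c|)}ac\ts bd$. Let $\Delta_0(x)=\sum x_{(1)}\ts x_{(2)}$ be the algebra morphism for which the $f_i$ are primitive. There is a non-degenerate symmetric form on $F$, with distinct weight spaces orthogonal, such that
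$$(1,1)=1,\qquad (f_i,f_j)=\delta_{ij},\qquad (x,yy')=\sum(x_{(1)},y)(x_{(2)},y').$$
The space $F$ is a $W$-module: $x\in F$ acts by left multiplication, and $h^*$ is adjoint to $h$ for all $h\in W$. Thus $y^*.x=\sum(y,x_{(1)})x_{(2)}$. The multiplication $F\ts F^*\ra W$ is bijective, and for $x,y\in F$ we have the Heisenberg double relation
\begin{equation}\label{heis}
y^*x=\sum q^{-(|x_{(2)}|,|y_{(2)}|)}\,(y_{(1)},x_{(1)})\,x_{(2)}y_{(2)}^*.
\end{equation}

\subsection{PBW bases}
Let $K_i=\{x\in F\mid e_i.x=0\}$, and let $K_i'$ be its image under the anti-automorphism of $F$ fixing all $f_j$. Both are graded subalgebras. The next proposition is known: see \cite[38.1, 38.2, 40.2]{Lus93} and \cite[Chapters 8 and 8A]{Jan96}, and \cite{LS91}, \cite{DKP95} for the multiplicative structure.

\begin{proposition}\label{pbw}
(1). There is an algebra isomorphism $T_i:K_i'\ra K_i$ with $|T_ix|=s_i|x|$ and $(T_ix,T_iy)=(x,y)$.\\
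(2). Let $w=s_{i_1}\cdots s_{i_l}$ be reduced. The elements $Y_k=T_{i_1}\cdots T_{i_{k-1}}(f_{i_k})$ are defined, and their degrees $\beta_k$ enumerate $\Phi(w)$. The monomials $Y_1^{n_1}\cdots Y_l^{n_l}$ form a basis of a subalgebra $F(w)$ depending only on $w$. If $\ell(s_iw)>\ell(w)$, then $F(w)\subset K_i'$. Moreover $F(w_0)=F$, and $F$ is a domain.\\
(3). For $j<k$, the element $Y_kY_j-q^{-(\beta_j,\beta_k)}Y_jY_k$ is a combination of ordered monomials in $Y_{j+1},\dots,Y_{k-1}$.
\end{proposition}

Our form differs from Lusztig's by a character of $Q$ evaluated on the degree. Accordingly, $T_i$ is Lusztig's symmetry rescaled by a character of $Q$ so as to be an isometry.

\begin{lemma}\label{coideal}
The form is non-degenerate on $F(w)$, and $\Delta_0(F(w))\subset F\ts F(w)$.
\end{lemma}
This is also known (see \cite{HS13}); we give the proof in our conventions.
\begin{proof}
For $u,u'\in K_i$ we have
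\begin{equation}\label{orth}
e_i.f_i^nu=(n)_if_i^{n-1}u,\qquad (f_i^nu,f_i^mu')=\delta_{nm}(n)_i!\,(u,u').
\end{equation}
Since $T_i$ is an isometry, induction on the length shows that PBW monomials are pairwise orthogonal and non-isotropic. Extend the reduced expression of $w$ to one of $w_0$, and let $A_+$ be the span of the non-constant monomials in the $Y_k$ with $k>l$. Then $F(w)^\perp=F(w)A_+=FA_+$ is a left ideal. So $\Delta_0(F(w))$ is orthogonal to $F\ts F(w)^\perp$.
\end{proof}

\subsection{Doubles of Schubert cells}
By Lemma \ref{coideal} and (\ref{heis}),
$$H(w)=F(w)F(w)^*$$
is a graded $*$-stable subalgebra of $W$, and $F(w)$ is an $H(w)$-module. (Compare with the algebras attached to positive braids in \cite{KKOP24}.) We have $H(w_0)=W$, and $W_j\subset H(w)$ whenever $\alpha_j\in\Phi(w)$.

The module $F(w)$ is faithful. Indeed, write a non-zero element as $\sum x_ay_a^*$, where $(y_a)$ is a PBW basis, and choose $y_b$ of minimal height with $x_b\neq0$. This element sends $y_b$ to $(y_b,y_b)x_b\neq 0$.

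Given a reduced expression of $w$, the \emph{root vectors} of $H(w)$ are $X_{-\beta_k}=Y_k$ and $X_{\beta_k}=Y_k^*$. If $\alpha_j\in\Phi(w)$, then $X_{\alpha_j}$ and $X_{-\alpha_j}$ are multiples of $e_j$ and $f_j$.

\begin{lemma}\label{root}
(1). For any total order on the root vectors, the ordered monomials span $H(w)$.\\
(2). In any $H(w)$-module, the vectors killed by some power of a given root vector form a submodule.
\end{lemma}
For the analogue of (2) in $U_q(\g)$, see \cite{Ped15b}.
\begin{proof}
(1). To a word in the root vectors attach the tuple $(n_0,n_1,\dots,n_l,n_1',\dots,n_l')$, where $n_k$ and $n_k'$ count the letters $Y_k$ and $Y_k^*$, and $n_0=\sum(n_k+n_k')\hgt\beta_k$. Order the tuples lexicographically. By Proposition \ref{pbw}(3), its image under $*$, and (\ref{heis}), exchanging two adjacent letters multiplies a word by a non-zero scalar, modulo words with smaller tuples. We conclude by induction.

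(2). Put $H=H(w)$ and $x=Y_k$. Let $A$ be the set of $h\in H$ such that, for each $m$, we have $x^nh\in Hx^m$ and $hx^n\in x^mH$ for all large $n$. It is a subalgebra containing $x$. For $a\in\C^*$, the identity
$$hx^n-a^nx^nh=\sum_{s=0}^{n-1}a^sx^s(hx-axh)x^{n-1-s}$$
shows that $hx-axh\in A$ implies $h\in A$.

By Proposition \ref{pbw}(3), the twisted derivation $y\mapsto yx-q^{-(\beta_k,|y|)}xy$ preserves the subalgebra generated by $Y_{k+1},\dots,Y_l$. It raises degrees by $\beta_k$. The linear form $\hgt\circ(s_{i_1}\cdots s_{i_k})^{-1}$ is negative on $\beta_k$ and positive on $\beta_{k+1},\dots,\beta_l$, so the derivation is locally nilpotent. Hence $Y_j\in A$ for $j>k$. For $j<k$, argue in the same way with $y\mapsto yx-q^{(\beta_k,|y|)}xy$ and $\hgt\circ(s_{i_1}\cdots s_{i_{k-1}})^{-1}$. Thus $F(w)\subset A$.

Now (\ref{heis}) and induction on $\hgt|y|$ give $y^*\in A$ for $y\in F(w)$. So $A=H$. The condition $x^nh\in Hx^m$ proves the claim for $Y_k$. Applying $*$ to $hx^n\in x^mH$ proves it for $Y_k^*$.
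\end{proof}

\subsection{The rank one case}
Fix $i$ and drop it from $e_i,f_i,p_i,\alpha_i,(n)_i$. The element
$$z=z_i=ef-fe=1-(1-p)fe$$
satisfies $z^*=z$, $zf=pfz$ and $ez=pze$. The weight zero part of $W_i$ is $\C[z]$.

\begin{lemma}\label{rankone}
Let $M\neq0$ be a $W_i$-module.\\
(1). If $e$ is locally nilpotent, the action map $\C[f]\ts\ker e\ra M$ is bijective. The same holds with $e$ and $f$ exchanged. In both cases $z$ is bijective on $M$. In particular, $e$ and $f$ are not both locally nilpotent.\\
(2). Suppose that $M$ is graded by an abelian group, with finite dimensional components, and that $e,f$ are homogeneous of weights $\gamma,-\gamma$. If there is $k>0$ with $\dim M_{\lambda+k\gamma}=\dim M_\lambda$ for all $\lambda$, then neither $e$ nor $f$ is locally nilpotent.
\end{lemma}
\begin{proof}
(1). The first assertion is the $\mathfrak{sl}_2$ case of \cite[Theorem 1]{Fan10}; see also \cite[3.2]{Kas91}. The pair $(-pf,e)$ satisfies the relation of $(e,f)$ with $p^{-1}$ in place of $p$, which gives the second. The element $z$ acts by $p^n$ on $f^n\ker e$ and by $p^{-n-1}$ on $e^n\ker f$.

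(2). If $e$ is locally nilpotent, (1) gives $\dim M_\lambda-\dim M_{\lambda+\gamma}=\dim(\ker e)_\lambda$. Summing over a period gives $\ker e=0$, so $M=0$. The case of $f$ is the same.
\end{proof}

\section{Splitting of quantized Weyl algebras}\label{part2}

In this section $w=s_iw'$ with $\ell(w)=\ell(w')+1$, and we continue to drop the index $i$.

\subsection{A twisted tensor product}
Put $K=T(F(w'))$. Then $F(w)=\C[f]\ts K$, and $K$ is the kernel of $e$ on $F(w)$. We view $H(w)$ as an algebra of operators on $F(w)$, and we extend the notation $*$ to adjoints of homogeneous operators. By (\ref{orth}), the operators $e,f,z$ act only on the first factor, and $z$ acts on $f^nK$ by $p^n$. Let $D=\bigcup_nz^{-n}W_i$ be the algebra generated by $e,f,z^{-1}$. It is the localization of $W_i$ at $z$.

For $h\in H(w')$ of weight $\gamma$, define an operator $\widetilde h$ of weight $s_i\gamma$ on $F(w)$ by
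$$\widetilde h(f^n\,Tu)=q^{n(\alpha,s_i\gamma)}f^n\,T(h.u),\qquad u\in F(w').$$
The map $h\mapsto\widetilde h$ is an injective algebra morphism. Its image $H'$ is therefore $H(w')$ with weights transformed by $s_i$. For $h'\in H'$ of weight $\mu$,
\begin{equation}\label{twist}
h'f=q^{(\alpha,\mu)}fh',\qquad eh'=q^{(\alpha,\mu)}h'e,\qquad zh'=h'z.
\end{equation}
So $S=DH'$ is a $Q$-graded algebra. The multiplication $D\ts H'\ra S$ is bijective, because $\widetilde h$ is the tensor product of an invertible operator on $\C[f]$ with $ThT^{-1}$.

For homogeneous $x\in K$, put
$$\widehat x=\widetilde{T^{-1}x},\qquad \delta x=xf-q^{-(\alpha,|x|)}fx.$$
Thus $\widehat x(f^nu)=q^{-n(\alpha,|x|)}f^nxu$ for $u\in K$. Since $T$ is an isometry, (\ref{orth}) gives
\begin{equation}\label{adj}
\widehat x^{\,*}=z^{2(\alpha,|x|)/(\alpha,\alpha)}\,\widetilde{(T^{-1}x)^*}\in S.
\end{equation}
We have $e.\delta x=0$, so $\delta x\in K$. If $\delta^kx\neq0$, then $T^{-1}\delta^kx$ has degree $s_i|x|-k\alpha$, which must lie in $Q_+$. Hence $\delta$ is locally nilpotent on $K$.

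\subsection{Localization}
\begin{proposition}\label{split}
(1). For homogeneous $x\in K$, we have the equality of operators
\begin{equation}\label{exp}
x=\sum_{k\geq0}\frac{1}{(k)!}\,\widehat{\delta^kx}\;z^{-k}e^k.
\end{equation}
(2). We have $S=\bigcup_{n\geq0}z^{-n}H(w)$.
\end{proposition}
\begin{proof}
(1). Put $a=q^{-(\alpha,|x|)}$. Then $(\delta^kx)f=ap^kf\,\delta^kx+\delta^{k+1}x$, and induction on $n$ gives
$$xf^n=\sum_{k=0}^n\frac{(n)!}{(k)!\,(n-k)!}\,a^{n-k}f^{n-k}\,\delta^kx.$$
On the other hand, for $u\in K$ and $k\leq n$,
$$\widehat{\delta^kx}\;z^{-k}e^k(f^nu)=\frac{(n)!}{(n-k)!}\,p^{-k(n-k)}(ap^k)^{n-k}f^{n-k}(\delta^kx)u.$$
So the two sides of (\ref{exp}) agree on $f^nu$.

(2). The algebra $H(w)$ is generated by $e,f,K,K^*$, so it lies in $S$ by (\ref{exp}) and (\ref{adj}). Since $H(w')=F(w')F(w')^*$, the left $D$-module $S$ is generated by the $\widehat x\,\widehat y^{\,*}$ with $x,y\in K$ homogeneous. By (\ref{exp}) and (\ref{twist}),
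$$xy^*-\widehat x\,\widehat y^{\,*}\in\sum_{k+k'>0}D\,\widehat{\delta^kx}\,\bigl(\widehat{\delta^{k'}y}\bigr)^*.$$
Induction on the sum of the $\delta$-nilpotency orders of $x$ and $y$ gives $\widehat x\,\widehat y^{\,*}\in DH(w)$. Finally $DH(w)=\bigcup_nz^{-n}H(w)$.
\end{proof}

By (2), for $h\in H(w)$ and $m\geq0$ there is $n$ with $z^nh\in H(w)z^m$. So the powers of $z$ form a left Ore set in $H(w)$, and $S=D\ts H'$ is the localization. This gives:

\begin{corollary}\label{ore}
In an $H(w)$-module $M$, the vectors killed by a power of $z$ form a submodule. If $z$ is bijective on $M$, the action extends uniquely to $S$.
\end{corollary}

\subsection{Example}\label{example}
Let $\g=\mathfrak{sl}_3$, $\kappa=q^{(\alpha_1,\alpha_1)/2}$ and $p=\kappa^{-2}$. Splitting $W$ at $i=1$ leaves the algebra $H(s_2s_1)$. It is generated by $e_2$, $f_2$, $x=f_1f_2-\kappa f_2f_1$ and $y=x^*$. We have
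$$\Delta_0(x)=x\ts1+(1-\kappa^2)f_1\ts f_2+1\ts x,\qquad (x,x)=1-\kappa^2.$$
The Serre relations and (\ref{heis}) give
\begin{equation}\label{sl3}
\begin{gathered}
f_2x=\kappa xf_2,\quad xe_2=\kappa e_2x,\quad f_2y=\kappa yf_2,\quad ye_2=\kappa e_2y,\\
yx-pxy=(1-\kappa^2)z_2.
\end{gathered}
\end{equation}
In particular, $z_2$ commutes with $x$ and $y$. We return to these relations in Section \ref{cusp}.

\section{Modules over q-Boson algebras}\label{part3}

\subsection{Parabolic categories}
Let $\nu:Q\ra\Z$ be additive; we call $\nu(\gamma)$ the \emph{level} of $\gamma$. The roots of level $\geq0$ define a parabolic subalgebra $\p\supset\h$, and every such subalgebra arises in this way. The roots of level $0$ form the root system $\Phi_\lv$ of the Levi factor $\lv$, for which we take the positive system $\Phi_\lv\cap\Phi^+$. We call $\lv$ \emph{standard} if its simple roots are simple in $\Phi$. This does not require $\p$ to contain the standard Borel subalgebra.

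Let $W_q(\lv)$ be the quantized Weyl algebra of $\Phi_\lv$ with the restricted inner product. It is graded by $\Z\Phi_\lv\subset Q$, and we put $B_q(\lv)=W_q(\lv)\rtimes U_q^0$. So $W_q(\h)=\C$ and $B_q(\h)=U_q^0$.

For a $Q$-graded algebra $A$, let $A_{>0}$, $A_{=0}$, $A_{\geq0}$ be the sums of the components of the indicated levels.

\begin{definition}
The category $\OO_\nu(A)$ consists of the $A$-modules in which each vector is killed by all $A_\gamma$ of sufficiently large level. We put
$$\Omega(M)=\{m\in M\mid A_{>0}m=0\},\qquad C_\nu(A)=A_{=0}/(A_{=0}\cap AA_{>0}).$$
\end{definition}

The algebra $C_\nu(A)$ is the $B$-algebra of \cite{BLPW16}. It acts on the space $\Omega(M)$ of maximal vectors. The functor $\Omega$, from $\OO_\nu(A)$ to $C_\nu(A)$-modules, has the left adjoint
$$\Ind V=A\ts_{A_{\geq0}}V=(A/AA_{>0})\ts_{C_\nu(A)}V.$$
The module $\Ind V$ is graded by levels $\leq0$, and its part of level $0$ is $V$.

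\begin{lemma}\label{indep}
Let $A=H(w)$. Then $AA_{>0}=\sum_{\nu(\beta)>0}AX_\beta$, and $\Ind V$ is spanned by the monomials in root vectors of negative level applied to $V$. A module lies in $\OO_\nu(A)$ if and only if each root vector of positive level acts locally nilpotently.
\end{lemma}
\begin{proof}
Use Lemma \ref{root}(1), with negative levels on the left and positive levels on the right. The first two assertions follow. If the root vectors of positive level are locally nilpotent, only finitely many ordered monomials in them are non-zero on a given vector. So the module is in $\OO_\nu(A)$. The converse is clear.
\end{proof}

Hence $\OO_\nu(W)$ and $\Omega$ depend only on $\p$. So does $C_\nu(W)$, which is the image of $\bigoplus_{\gamma\in\Z\Phi_\lv}W_\gamma$ in $W/WW_{>0}$. We write $\OO_\p(W)$, and likewise $\OO_\p(B)$. For $\nu=\hgt$, these are the categories $\OO(W_q)$ and $\OO'(B_q)$ of \cite{Fan10}.

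\subsection{Modules over $W_q(\g)$}

\begin{lemma}\label{reduce}
Let $u$ be an element of the Weyl group such that no root of $\Phi(u)$ has level $0$. There are an equivalence and an algebra isomorphism
$$\OO_\nu(W)\sim\OO_{\nu\circ u}(H(u^{-1}w_0)),\qquad C_\nu(W)\cong C_{\nu\circ u}(H(u^{-1}w_0)),$$
under which the functors $\Omega$ correspond. The weight $\gamma$ on the right corresponds to the weight $u\gamma$ on the left.
\end{lemma}
\begin{proof}
By induction along a reduced expression of $u$, it suffices to compare $H(w)$ and $H'$ in the setting of Section \ref{part2}, when $\nu(\alpha)\neq0$. Suppose that $\nu(\alpha)>0$; in the other case, exchange $e$ and $f$.

On $M\in\OO_\nu(H(w))$ the element $e$ is locally nilpotent. So $M$ is an $S$-module, by Lemma \ref{rankone} and Corollary \ref{ore}. Since $S_\gamma=\bigcup_nz^{-n}H(w)_\gamma$, we get $\OO_\nu(H(w))=\OO_\nu(S)$, with the same functor $\Omega$.

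By (\ref{twist}), $M'=\ker e$ is an $H'$-module, and it determines the $S$-module $M=\C[f]\ts M'$. Conversely, since $S=D\ts H'$, the relations (\ref{twist}) make $\C[f]\ts M'$ an $S$-module for every $H'$-module $M'$. This module is in $\OO_\nu(S)$ if and only if $M'\in\OO_\nu(H')$, because $D_{k\alpha}$ kills $f^n\ts M'$ for $k>n$. This is the equivalence. From $SS_{>0}=Se+SH'_{>0}$ we get $\Omega(M)=\Omega(M')$.

Finally, $H(w)/H(w)H(w)_{>0}$ lies in $\OO_\nu(H(w))$. So it is equal to its localization
$$S/SS_{>0}=\C[f]\ts(H'/H'H'_{>0}).$$
Taking level $0$, we see that the inclusions $H(w)\subset S\supset H'$ induce isomorphisms on $C_\nu$.
\end{proof}

\begin{proposition}\label{levi}
For every $\p$, there is an isomorphism of $Q$-graded algebras $C_\nu(W)\cong W_q(\lv)$.
\end{proposition}
\begin{proof}
The set of positive roots of negative level is closed, and so is its complement in $\Phi^+$. Hence it equals $\Phi(u)$ for some $u$. Then $\nu'=\nu\circ u$ is $\geq0$ on $\Phi^+$. For $J=\{j\mid\nu'(\alpha_j)=0\}$, we have $u(\Phi_J\cap\Phi^+)=\Phi_\lv\cap\Phi^+$.

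Put $w=u^{-1}w_0$. The set $\Phi(w)=\Phi^+\cap u^{-1}\Phi^+$ contains $\alpha_j$ for $j\in J$, so $W_J\subset H(w)$. With respect to $\nu'$, the level $0$ part of $F(w)$ is $F_J$, and $H(w)H(w)_{>0}=F(w)\,(F(w)^*)_{>0}$. Therefore $W_J=F_JF_J^*$ maps isomorphically onto $C_{\nu'}(H(w))$. Lemma \ref{reduce} concludes.
\end{proof}

We fix such an isomorphism for each $\p$. It extends to $C_\nu(B)\cong B_q(\lv)$.

\begin{theorem}\label{equiv}
For a parabolic subalgebra $\p\supset\h$, the following are equivalent:\\
(1). the Levi factor $\lv$ is standard;\\
(2). $\Omega$ is an equivalence from $\OO_\p(W)$ to the category of all $W_q(\lv)$-modules;\\
(3). $\Omega$ is an equivalence from $\OO_\p(B)$ to the category of all $B_q(\lv)$-modules.\\
In this case the inverse functor is $\Ind$.
\end{theorem}
\begin{proof}
Conditions (2) and (3) say that the unit and counit of the adjunction are isomorphisms. The functors $\Omega$ and $\Ind$ commute with forgetting the action of $U_q^0$. Moreover, any $M\in\OO_\p(W)$ is a direct summand of the restriction of $B\ts_WM\in\OO_\p(B)$, and similarly for $W_q(\lv)$-modules. So (2) and (3) are equivalent.

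Suppose that $\Phi_\lv=\Phi_J$, and take $u=w_Jw_0$. Then $\Phi(u)=\Phi^+\setminus\Phi_J$, so Lemma \ref{reduce} applies. The algebra $H(u^{-1}w_0)$ is concentrated in level $0$ for $\nu\circ u$, so its functor $\Omega$ is the identity. Thus (1) implies (2).

Now assume (2), and suppose that some simple root $\beta$ of $\lv$ is not simple in $\Phi$. We reach a contradiction in three steps.

\emph{Step 1: reduction to rank one.} Choose $\eta:Q\ra\Z$ vanishing on $\beta$ and positive on the other simple roots of $\lv$. Put $\nu_1=n\nu+\eta$ with $n$ large, so that $\pm\beta$ are the only roots killed by $\nu_1$. By Lemma \ref{indep},
$$WW_{\nu_1>0}=WW_{\nu>0}+WW_{\nu=0,\,\eta>0}.$$
So induction for $\nu_1$ is induction for $(W_q(\lv),\eta)$ followed by induction for $(W,\nu)$. The first is an equivalence, by the implication already proved applied to $\Phi_\lv$. The second is one by assumption. Replacing $\nu$ by $\nu_1$, we may thus suppose that $\Phi_\lv=\{\pm\beta\}$ and that $\Ind$ preserves simple modules.

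\emph{Step 2: choice of a Schubert cell.} Consider the $u$ such that $u^{-1}\beta$ is simple and $\Phi(u)$ contains all positive roots of negative level. The proof of Proposition \ref{levi} provides one. Take $u$ of maximal length, and put $\alpha_i=u^{-1}\beta$ and $w=u^{-1}w_0$. By Lemma \ref{reduce}, we may work with $H(w)$ and $\nu\circ u$. All roots of $\Phi(w)$ other than $\alpha_i$ then have positive level, and $C_{\nu\circ u}(H(w))=W_i$.

No $\alpha_j$ with $j\neq i$ lies in $\Phi(w)$. Otherwise $u\alpha_i$ and $u\alpha_j$ would be positive, and $u'=us_iw_{\{i,j\}}$ would satisfy $\Phi(u')\supsetneq\Phi(u)$ with $u'^{-1}\beta=-w_{\{i,j\}}\alpha_i$ simple. Also $w\neq s_i$, since otherwise $\beta=-w_0\alpha_i$ would be simple. So $w$ has a reduced expression beginning with $s_is_j$.

We use the notation of Section \ref{part2}. Put $x=Y_2=T(f_j)$, of degree $s_i\alpha_j=\alpha_j+m\alpha$. Since $\alpha_j-\alpha\notin Q_+$, we have $\delta x=0$, and so $x=\widehat x$.

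\emph{Step 3: a maximal vector.} Let $V=\C v$ be the $W_i$-module on which $f=1$ and $e=(1-p)^{-1}$, so that $z=0$. Then $\Ind V=F(w)/F(w)(f-1)$, which is graded by $Q/\Z\alpha$. The vector $x\ts v$ is non-zero, since $F$ is a graded domain. We claim that it is killed by $Y^*$ for each $Y=Y_t$ with $t\geq2$.

The grading settles this unless $|Y|=\alpha_j+r\alpha$. In that case $1\leq r\leq m$, because $|Y|$ is a root and $\alpha_j\notin\Phi(w)$. Let $h\in W_i$ be the class of $Y^*x$ in $C_{\nu\circ u}(H(w))$. We compute it on $\C[f]\subset\Omega(F(w))$, where $W_i$ acts faithfully. By the adjoint of (\ref{exp}),
$$h.f^n=\sum_k\frac1{(k)!}\,f^kz^{-k}\bigl(\widehat{\delta^kY}\bigr)^*\,\widehat x\,(f^n).$$
No non-zero multiple of $\alpha$ is a degree of $K$, so only $k=m-r$ contributes. For this $k$,
$$\bigl(\widehat{\delta^kY}\bigr)^*\,\widehat x\,(f^n)=q^{-2n(\alpha,|x|)}(\delta^kY,x)f^n=(\delta^kY,x)\,z^m.f^n.$$
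Hence $h$ is a multiple of $f^{m-r}z^r$, which kills $V$. This proves the claim.

So $x\ts v$ is a maximal vector of negative level. It generates a non-zero proper submodule of $\Ind V$, although $V$ is simple. This contradicts Step 1.
\end{proof}

\subsection{Modules over $B_q(\g)$}
Let $\Lambda$ be the group of all characters of $U_q^0$, written additively. It contains $Q$. A \emph{weight module} over $B$ is a module on which $U_q^0$ is diagonalizable, that is, a $\Lambda$-graded $W$-module. Its submodules are graded. It has \emph{finite multiplicities} if its weight spaces are finite dimensional. The support of a simple weight module lies in one coset of $Q$, on which the level is defined up to a constant.

\begin{lemma}\label{top}
For a simple weight $B_q(\lv)$-module $V$, the module $\Ind V$ has a unique simple quotient $L_\p(V)$, and $\Omega(L_\p(V))=V$ is its part of highest level. If $V$ has finite multiplicities, so does $L_\p(V)$. Every simple weight $B$-module whose levels are bounded above is of this form.
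\end{lemma}
\begin{proof}
A proper submodule of $\Ind V$ has no component in the highest level. So the sum of all proper submodules is proper. A maximal weight vector of lower level would generate a proper submodule of $L_\p(V)$, so there is none. The assertion on multiplicities follows from Lemma \ref{indep}.

Let $M$ be simple, with part of highest level $V$. Any non-zero weight vector of $V$ generates $M$, so it generates $V$ over $B_{=0}$. Hence $V$ is a simple $B_q(\lv)$-module, and $M$ is a quotient of $\Ind V$.
\end{proof}

\begin{definition}
A $B_q(\lv)$-module is cuspidal if it is a simple weight module with finite multiplicities on which all the generators $e,f$ of $W_q(\lv)$ are bijective.
\end{definition}

We construct two families. In both, $\kappa=q^{(\alpha_1,\alpha_1)/2}$, $p=\kappa^{-2}$, and
$$\varepsilon(k)=\frac{1-ap^k}{1-p}.$$

In type $A_1$, let $a\in\C\setminus p^{\Z}$. The module $C_1(a)$ has basis $v_m$ ($m\in\Z$), of weight $-m\alpha_1$, with
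$$f_1v_m=v_{m+1},\qquad e_1v_m=\varepsilon(m)v_{m-1}.$$

In type $A_2$, let $a\in\C^*\setminus p^{\Z}$. The module $C_2(a)$ has basis $v_{m,n}$ ($m,n\in\Z$), of weight $-m\alpha_1-n\alpha_2$. With $k=m-n$, the action is
\begin{align*}
f_1v_{m,n}&=v_{m+1,n},& e_1v_{m,n}&=\varepsilon(k)v_{m-1,n},\\
f_2v_{m,n}&=-a^{-1}\kappa^{k+1}\varepsilon(k)v_{m,n+1},& e_2v_{m,n}&=\kappa^kv_{m,n-1}.
\end{align*}
The relations between $e_i$ and $f_j$ follow from $\varepsilon(k+1)-p\varepsilon(k)=1$ and $\varepsilon(k+1)-\varepsilon(k)=ap^k$. Each of the four Serre relations reduces to
$$g(k+1)-(\kappa+\kappa^{-1})g(k)+g(k-1)=0,\qquad g(k)=\kappa^k\varepsilon(k),$$
which holds since $g$ is a combination of $\kappa^k$ and $\kappa^{-k}$. Note that $z_1v_m=ap^mv_m$ in $C_1(a)$, while $z_1v_{m,n}=ap^kv_{m,n}$ and $z_1z_2=p^{-1}$ in $C_2(a)$.

Suppose now that the irreducible components $\Phi_1,\dots,\Phi_r$ of $\Phi_\lv$ ($r\geq0$) have type $A_1$ or $A_2$. Number the simple roots of each of them. Let $\lambda\in\Lambda$, and let $\mathbf a=(a_1,\dots,a_r)$ be parameters as above. We denote by $C(\lambda,\mathbf a)$ the tensor product of the corresponding modules $C_1(a_t)$ or $C_2(a_t)$, with weights shifted by $\lambda$. Its weight spaces have dimension one and the generators are bijective, so it is cuspidal.

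Define a character $\chi_t$ of $\Z\Phi_\lv$ as follows. It is trivial on the other components. It takes the value $p$ on the first simple root of $\Phi_t$, and $p^{-1}$ on the second if there is one, where $p$ is the parameter of $\Phi_t$. We introduce the equivalence relation
\begin{equation}\label{param}
(\lambda,\mathbf a)\approx\bigl(\lambda-\gamma,\ (\chi_t(\gamma)a_t)_t\bigr),\qquad\gamma\in\Z\Phi_\lv.
\end{equation}

We can now state the main result.

\begin{theorem}\label{main}
The simple weight $B_q(\g)$-modules with finite multiplicities are exactly the modules
$$L_\p(C(\lambda,\mathbf a)),$$
where $\p\supset\h$ is a parabolic subalgebra whose Levi factor has only simple factors of types $A_1$ and $A_2$. Two of these modules are isomorphic if and only if they have the same $\p$ and their parameters are equivalent under (\ref{param}).
\end{theorem}

The proof occupies the next two subsections.

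\subsection{Cuspidal modules}\label{cusp}

\begin{proposition}\label{cuspidal}
The algebra $B_q(\lv)$ has a cuspidal module only if all components of $\Phi_\lv$ have type $A_1$ or $A_2$. In that case the cuspidal modules are the $C(\lambda,\mathbf a)$, and two of them are isomorphic if and only if their parameters are equivalent.
\end{proposition}
\begin{proof}
To lighten the notation we write $W$, $\Phi$, $Q$ for $W_q(\lv)$, $\Phi_\lv$, $\Z\Phi_\lv$. Let $M$ be cuspidal. Its support is a coset of $Q$, and its non-zero weight spaces have a common dimension $d$. Let $W_0$ be the weight zero part of $W$. A non-zero weight space $M_\lambda$ is a simple $W_0$-module. It determines $M$, which is the unique simple graded quotient of $W\ts_{W_0}M_\lambda$.

In type $A_1$ we have $W_0=\C[z]$. So $d=1$, and $z$ has eigenvalues $ap^m$ ($m\in\Z$) for some $a$. As $fe=(1-z)/(1-p)$ is bijective, $a\notin p^\Z$. Thus $M$ is a shift of $C_1(a)$. In Steps 1--4, we assume that $\Phi$ is irreducible of rank at least $2$.

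\emph{Step 1: some $z_i$ is bijective.} By Corollary \ref{ore}, each $z_i$ is either bijective or locally nilpotent on $M$. Suppose that $z_i$ and $z_j$ are locally nilpotent for two adjacent nodes $i,j$. Denote by a bar the operators induced on $\bigoplus_\lambda\bigwedge^dM_\lambda$. Then $\bar f_i\bar e_i=(1-p_i)^{-d}$, so $\bar e_i$ is a scalar multiple of $\bar f_i^{-1}$, and likewise for $j$. Put $b=q^{-d(\alpha_i,\alpha_j)}$. The relations $\bar e_i\bar f_j=b\bar f_j\bar e_i$ and $\bar e_j\bar f_i=b\bar f_i\bar e_j$ become
$$\bar f_j\bar f_i=b\bar f_i\bar f_j,\qquad\bar f_i\bar f_j=b\bar f_j\bar f_i.$$
So $b^2=1$, which is impossible since $q$ is not a root of unity.

\emph{Step 2: splitting the module.} Fix $i$ with $z=z_i$ bijective, and use Section \ref{part2} with $w=w_0$. Then $M$ is a graded $S$-module. Let $a$ be an eigenvalue of $z$; as before, $a\in\C^*\setminus p^\Z$. The eigenspace $M'=\ker(z-a)$ is a graded $H'$-module. For any graded $H'$-submodule $M''$ of $M'$, the sum $\bigoplus_{n\in\Z}f^nM''$ is a submodule of $M$, since $z$ acts by $ap^n$ on $f^nM''$ and $e=f^{-1}(1-z)/(1-p)$. Hence $M'$ is a simple graded $H'$-module, and
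$$M=\bigoplus_{n\in\Z}f^nM',\qquad\sum_{n\in\Z}\dim M'_{\lambda+n\alpha}=d\quad\text{whenever }M_\lambda\neq0.$$

Let $J=I\setminus\{i\}$. For $j\in J$ we have $\alpha_j\in\Phi(w')=\Phi^+\setminus\{\alpha\}$. Apply Lemma \ref{rankone}(2) to the grading of $M'$ by $\Lambda/\Z\alpha$. It shows that $\widetilde e_j$ and $\widetilde f_j$ are not locally nilpotent on $M'$. By Lemma \ref{root}(2) they are injective, hence bijective. So the support of $M'$ is stable under $s_iQ_J$, and it meets each coset of $\Z\alpha$ in a finite set. Since $Q=s_iQ_J\oplus\Z\alpha$, this support is a finite union of cosets of $s_iQ_J$. Writing $c(\gamma)$ for the coefficient of $\alpha$ in $\gamma$, we obtain from (\ref{twist}):
\begin{equation}\label{vanish}
\widetilde h\,M=0\quad\text{for all }h\in H(w')_\gamma\text{ with }|c(\gamma)|\text{ large enough}.
\end{equation}

\emph{Step 3: the type is $A_2$.} No non-zero homogeneous $x\in F$ kills $M$. Indeed, if $x$ kills $M$, then so does $e_jx-q^{-(\alpha_j,|x|)}xe_j=e_j.x\in F$. Repeating this, we reach a non-zero scalar, by the non-degeneracy of the form.

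Let $0\neq x\in K$ have degree $s_i\gamma$, with $c(\gamma)>0$. If $\delta x=0$, then $x=\widehat x$ by (\ref{exp}). By (\ref{vanish}), some power of $x$ then kills $M$, which is impossible since $F$ is a domain. So $\delta$ is injective in degree $s_i\gamma$, and it sends this degree to $s_i(\gamma-\alpha)$. Applying $T^{-1}$ and iterating, we get
$$\dim F(w')_{-\gamma}\leq\dim(F_J)_{-\gamma+c(\gamma)\alpha}\qquad\text{for all }\gamma\in Q_+.$$
Let $G(n)$ and $G_J(n)$ be the dimensions of the parts of height $\leq n$ in $F(w')$ and $F_J$. It follows that $G(n)\leq(n+1)G_J(n)$. Let $N$ and $N_J$ be the numbers of positive roots of $\Phi$ and $\Phi_J$. By the PBW bases, $G(n)$ and $G_J(n)$ grow like $n^{N-1}$ and $n^{N_J}$. Therefore
$$N-N_J\leq2.$$
In rank $\geq3$, the node $i$ lies in connected subdiagrams with one, two and three nodes. These give three positive roots outside $\Phi_J$, a contradiction. In rank $2$ we get $N\leq3$. So $\Phi$ has type $A_2$.

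\emph{Step 4: modules in type $A_2$.} Suppose first that $i=1$. View $M'$ as a module over the algebra $H(s_2s_1)$ of Section \ref{example}; in this paragraph, $e_2,f_2,z_2,x,y$ refer to this action. By Step 2, $e_2$ and $f_2$ are bijective, while $x$ and $y$ are nilpotent. From (\ref{sl3}),
$$yx^n-p^nx^ny=(1-\kappa^2)\,(n)\,z_2x^{n-1}.$$
So $x^nz_2^k=0$ implies $x^{n-1}z_2^{k+1}=0$, and $z_2$ is nilpotent. Its kernel is a submodule, so $z_2=0$. By (\ref{sl3}), the kernels of $x$ and $y$ are now submodules, so $x=y=0$. Hence $M'=\bigoplus_{n\in\Z}\C f_2^nv$ for any non-zero weight vector $v\in M'$, with $e_2=(1-p)^{-1}f_2^{-1}$.

The action of $S$ on $M=\bigoplus_n f^nM'$ is thus determined by $a$ and the weight $\lambda$ of $v$. The shift of $C_2(a)$ by $\lambda$ is a cuspidal module with the same data, so it is isomorphic to $M$. If $i=2$, the same argument shows that $M$ is obtained from a shift of some $C_2(a)$ by exchanging the two indices. Then $z_1z_2=p^{-1}$ on $M$, so $z_1$ is bijective and we are in the previous case.

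\emph{Step 5: reducible root systems.} The algebra $W$ is the tensor product of the algebras $W^{(t)}$ of the components $\Phi_t$, and $W_0=\bigotimes_tW_0^{(t)}$. Fix $\lambda$ with $M_\lambda\neq0$. A graded $W^{(t)}$-submodule of $W^{(t)}M_\lambda$ has constant multiplicities on $\lambda+\Z\Phi_t$. So a non-zero one of minimal multiplicity is cuspidal. Hence $\Phi_t$ has type $A_1$ or $A_2$, and $M_\lambda$ contains a vector on which $W_0^{(t)}$ acts as on the weight zero space of $C_1(a_t)$ or $C_2(a_t)$, for some $a_t$.

The vectors of $M_\lambda$ on which $W_0^{(t)}$ acts by this character form a $W_0$-submodule, which must be $M_\lambda$. So $M_\lambda\cong C(\lambda,\mathbf a)_\lambda$, and $M\cong C(\lambda,\mathbf a)$. Finally, $\lambda$ can be any point of the support, and $a_t$ is the eigenvalue on $M_\lambda$ of the element $z_1$ of $W^{(t)}$. Changing $\lambda$ changes these eigenvalues as in (\ref{param}).
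\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{top}, the listed modules are simple and have finite multiplicities. Let $M$ be any simple weight module with finite multiplicities. In view of Lemma \ref{top} and Proposition \ref{cuspidal}, it remains to show that $M\cong L_\p(V)$ with $V$ cuspidal for exactly one $\p$.

\emph{Existence.} By Lemma \ref{root}(2), each root vector of $W$ is injective or locally nilpotent on $M$. Let $\Gamma$ be the set of roots $\beta$ with $X_\beta$ injective. Let $E$ be the largest linear subspace of the convex cone generated by $\Gamma$. As a cone, $E$ is generated by $\Gamma\cap E$. There is $\nu:Q\ra\Z$ which vanishes on $Q\cap E$ and is negative on $\Gamma\setminus E$. Negativity is an open condition, so we may also require $\Phi_\lv=\Phi\cap E$.

Apply Lemma \ref{root}(1) with the locally nilpotent root vectors on the right. It shows that $M$ is spanned by monomials in the $X_\beta$, $\beta\in\Gamma$, applied to finitely many weight vectors. So the levels of $M$ are bounded above, and $M\cong L_\p(V)$ where $V$ is its part of highest level.

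Let $\gamma$ be a simple root of $\lv$. For some $k>0$, both $k\gamma$ and $-k\gamma$ are sums of elements of $\Gamma\cap E$. The corresponding root vectors act injectively on $V$, so $\dim V_{\lambda+k\gamma}=\dim V_\lambda$ for all $\lambda$. By Lemma \ref{rankone}(2), the two generators of $W_q(\lv)$ attached to $\gamma$ are not locally nilpotent on $V$. By Lemma \ref{root}(2) for $W_q(\lv)$, they are injective, hence bijective. So $V$ is cuspidal.

\emph{Uniqueness.} Suppose that $M\cong L_\p(V)\cong L_{\p'}(V')$ with $V,V'$ cuspidal, and let $\nu,\nu'$ define $\p,\p'$. Both are bounded above on the support of $M$. This support contains a coset of $\Z\Phi_\lv$, so $\nu'$ vanishes on $\Phi_\lv$. By symmetry, $\lv=\lv'$.

If $\p\neq\p'$, there is then a root $\beta$ with $\nu(\beta)>0>\nu'(\beta)$. Put
$$\nu''=-\nu'(\beta)\,\nu+\nu(\beta)\,\nu',$$
and let $\lv''$ be its Levi factor. The function $\nu''$ is bounded above on the support of $M$. By Proposition \ref{levi}, the part $V''$ of highest $\nu''$-level is a non-zero graded $W_q(\lv'')$-module. On its support, $\nu''$ is constant while $\nu$ and $\nu'$ are bounded above. So $\nu$ is bounded there on both sides.

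Since $\beta$ is a root of $\lv''$, some simple root $\gamma$ of $\lv''$ has $\nu(\gamma)\neq0$. Both generators attached to $\gamma$ are then nilpotent on $V''$. This contradicts Lemma \ref{rankone}(1). \qed

\subsection{Semi-simplicity and characters}
The first corollary is the case $\lv=\h$ of Theorem \ref{equiv}. For the standard Borel subalgebra it gives back \cite[Theorems 1 and 2]{Fan10}.

\begin{corollary}
For every Borel subalgebra $\mathfrak b\supset\h$, the category $\OO_{\mathfrak b}(W)$ is equivalent to that of vector spaces, and $\OO_{\mathfrak b}(B)$ to that of $U_q^0$-modules. In particular, weight modules in $\OO_{\mathfrak b}(B)$ are semi-simple.
\end{corollary}

\begin{corollary}\label{char}
If $\lv$ is standard, then $L_\p(C(\lambda,\mathbf a))=\Ind C(\lambda,\mathbf a)$, and its character is
$$\Bigl(\sum_{\gamma\in\Z\Phi_\lv}\mathrm e^{\lambda+\gamma}\Bigr)\prod_{\beta\in\Phi,\ \nu(\beta)<0}\bigl(1+\mathrm e^{\beta}+\mathrm e^{2\beta}+\cdots\bigr).$$
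\end{corollary}
\begin{proof}
The induced module is simple by Theorem \ref{equiv}. In the proof of Lemma \ref{reduce} for $u=w_Jw_0$, each root of $\Phi^+\setminus\Phi_\lv$ splits off a polynomial algebra in one variable. The weight of this variable is that root or its opposite, whichever has negative level.
\end{proof}

\begin{remark}
When $\lv$ is not standard, the induced module can be reducible, as in the proof of Theorem \ref{equiv}. Theorem \ref{main} classifies the simple quotients in this case too, but we have not computed their characters.
\end{remark}

\end{document}
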